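\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,longtable}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,comma]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\nb}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Best-Response Dynamics in Random Graphical Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a graphical game, players interact only with their neighbors in a network.
If payoffs are random and the network is a good expander, pure Nash equilibria exist with positive probability, but whether myopic players can reach them was known only for the complete network.
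We show that they can on every $N$-player network whose edge-connectivity is at least a constant times $\log N$.
With high probability, a best-response path of polynomial length leads from each non-equilibrium profile to each equilibrium, and a game without equilibria has a single trap.
For two strategies per player, the failure probability is bounded in terms of the number of clusters of a bond percolation on the network.
On Erd\H{o}s--R\'enyi networks, mean degree $(1+\eps)\log N$ suffices for convergence whenever an equilibrium exists, and the stronger property of super-connectedness has a sharp threshold at $2\log N$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A pure Nash equilibrium (PNE) is a more convincing prediction when the players can find it by a simple rule.
The simplest rule is best-response dynamics (BRD), in which one player at a time switches to her best strategy against the current choices of the others.
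BRD can fail even when a PNE exists, because it can enter a \emph{trap}: a set of profiles that it never leaves and in which it never stops.
Other simple rules also fail in some games \citep{HM06}.
It is then natural to ask how common such games are.

When everybody interacts with everybody, they are rare.
\citet{ACSZ21} showed, for random games with many players and two strategies each, that every PNE is accessible from a given starting profile.
\citet{JSST23,JSST26} extended this to all non-equilibrium starting profiles at once and to any number of strategies.

In these models every payoff table has exponential size.
In a large population, a player usually cares about only a few others.
The standard model for this is the \emph{graphical game} of \citet{KLS01}, where payoffs depend on the neighbors in a network.
\citet{DDM11} introduced its random version and proved that, on expanders and random graphs of logarithmic degree, the number of PNE is asymptotically Poisson with mean one.
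This leaves the dynamic question: \emph{on which networks does BRD find these equilibria?}
As far as we know, no convergence result was available in this model beyond the complete graph.

The obstacle is a shortage of randomness.
With logarithmic degrees and two strategies, the game is described by polynomially many random numbers, and these determine the moves at all $2^N$ profiles.
The independence on which the earlier proofs rest is lost.
Local obstructions occur at a given profile with polynomially small probability, so a union bound over starting profiles is not available either.

\subsection{Our contribution}

We show that logarithmic edge-connectivity is enough, with no assumption of expansion or regularity.
If players have at most $k$ strategies and every cut of the network has at least $100k^2\log N$ edges, then with high probability every PNE is accessible from every non-equilibrium profile, along a path of polynomial length (Theorem~\ref{th:k}).
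So BRD converges from every start as soon as a PNE exists.
For two strategies we give a bound that is valid on every network and involves only bond percolation on that network (Theorem~\ref{th:two}).
For Erd\H{o}s--R\'enyi networks we prove convergence on the whole range where \citet{DDM11} established existence, and we locate a sharp threshold (Theorem~\ref{th:ER}).

Our starting point is the key idea of \citet{ACSZ21}: the set accessible in a random partial orientation is a percolation cluster.
They apply it to the hypercube of profiles, whose edges are no longer independent here.
We apply it to the network of players.
At a fixed profile, a deviation of one player can sometimes be handed over to a neighbor in two best-response moves.
These \emph{relays} form a partial orientation of the network with independent edges.
Percolation then controls the set of players who can deviate alone.
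An isoperimetric inequality turns an average of this information over profiles into a statement about all profiles, and so replaces the union bound.

\subsection{Related work}

The closest result is Theorem~1 of \citet{JSST23}, which treats the complete network with $k\le\delta\sqrt{N/\log N}$.
Theorem~\ref{th:k} has the same form of condition, with the edge-connectivity in place of $N$.
On the complete network their error bound is better than ours when $k$ grows, and \citet{JSST26} cover arbitrarily large $k$, which we do not.
The notions of connected and super-connected game are theirs.
\citet{Hei23} studied the role of the order of play, and \citet{CNZ24} studied games with ties, both on the complete network.

\citet{DDM11} deal with existence.
For $G(N,p)$ they obtain the Poisson limit when $Np\ge(2+\eps)\log N$, and nonexistence when $1/N\ll Np\le(1/2-\eps)\log N$.
Traps were introduced as sink equilibria by \citet{GMV05}, and \citet{FP08} showed that basic questions about them are PSPACE-complete for graphical games.

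The correspondence between random orientations and percolation also appears in \citet{McD80} and \citet{Lin09}; see \citet{LRS26} for a recent use.
We take from \citet{ACSZ21} both this correspondence and the device of reversing all edges.
Our isoperimetric lemma is a weighted form of the edge-isoperimetric inequality of \citet{Har64}, obtained by the usual route through the entropy inequality of \citet{Han78}.

\subsection{Organization of the paper}

Section~\ref{se:general} presents the model and the results for arbitrary networks, and Section~\ref{se:ER} those for random networks.
Section~\ref{se:perc} develops the link with percolation.
The theorems are proved in Section~\ref{se:proofs}, and Section~\ref{se:concl} lists open problems.

\section{Accessibility of equilibria in random graphical games}
\label{se:general}

Let $G$ be a simple graph on $[N]=\{1,\dots,N\}$, with $N\ge3$.
Player $i$ has neighborhood $\nb(i)$ and degree $d_i$.
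For $B\subseteq[N]$, let $e(B)$ be the number of edges between $B$ and its complement.
The \emph{edge-connectivity} $\lambda$ is the minimum of $e(B)$ over $B\ne\varnothing,[N]$.
Logarithms without a subscript are natural.

Player $i$ has a strategy set $S_i$ of size $k_i$, with $2\le k_i\le k$, and $S=\prod_iS_i$.
Her payoff at $s\in S$ is a function of $s_i$ and of her \emph{context} $(s_j)_{j\in\nb(i)}$.
In the \emph{random graphical game} on $G$, the values of these functions are i.i.d.\ with a nonatomic law.
Almost surely, player $i$ then has a unique best response $b_i(s)$, which depends only on her context.
We call the value of $b_i$ at one context an \emph{entry}.
All entries are independent, and those of player $i$ are uniform on $S_i$.

We write $s^{i:a}$ for $s$ with $s_i$ replaced by $a$.
When $S=\{0,1\}^N$, we write $s^D$ for $s$ with the coordinates in $D$ flipped, and $s^i=s^{\{i\}}$.

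\begin{definition}
Player $i$ is \emph{satisfied} at $s$ if $b_i(s)=s_i$.
The \emph{best-response graph} has an edge from $s$ to $s^{i:b_i(s)}$ for each unsatisfied player $i$.
A profile is \emph{accessible} from $s$ if a directed path, possibly of length zero, leads from $s$ to it.
A \emph{PNE} is a profile where all players are satisfied, and a \emph{source} is a profile where none is.
A \emph{trap} is a strongly connected component that has at least two profiles and no outgoing edge.
At each step of \emph{BRD}, a uniformly chosen unsatisfied player switches to her best response.
\end{definition}

BRD is a finite Markov chain, so it converges almost surely to a PNE from every start if and only if there is no trap.
The number $Z$ of PNE satisfies $\E Z=1$ on every network.
We consider two properties.
\begin{enumerate}
\item[(C)] There is at most one trap, and every PNE is accessible from every profile that is not a PNE.
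\item[(S)] Every profile that is not a source is accessible from every profile that is not a PNE.
\end{enumerate}
Property (S) implies (C), because neither a PNE nor a profile in a trap is a source.
Under (C), a game with a PNE has no trap, and a game without a PNE has exactly one.
A game that has a PNE is \emph{connected} if it satisfies (C) and \emph{super-connected} if it satisfies (S).

Let $G_\beta$ be bond percolation on $G$, where each edge is kept independently with probability $\beta$.
Let $\kappa$ be the number of clusters of $G_{1/4}$, isolated vertices included, and set
\begin{equation}\label{eq:Phi}
\Phi(G)=\E[2^{\kappa}]-2=\sum_{B\ne\varnothing,[N]}(3/4)^{e(B)}.
\end{equation}
The two expressions agree because $2^\kappa$ counts the sets that are unions of clusters.

\begin{theorem}[Two strategies]\label{th:two}
Let $k=2$ and let $G$ be arbitrary.
\begin{enumerate}[\upshape(a)]
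\item With probability at least $1-52\,\Phi(G)$, property \textup{(S)} holds, with paths of length at most $512N^3$.
\item $\Prob(\text{the game is super-connected})\le\Prob(G_{1/2}\text{ has no isolated vertex})$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Logarithmic edge-connectivity]\label{th:k}
There is an absolute constant $K$ such that, if $\lambda\ge100k^2\log N$, then with probability at least
\[
1-K\exp\bigl(-\lambda/(5k^2)\bigr)
\]
property \textup{(C)} holds, with paths of length at most $33N^3k^3$.
If $k=2$, then \textup{(S)} holds with probability at least the same bound.
\end{theorem}

Theorem~\ref{th:k} applies, for instance, to every connected vertex-transitive network of degree at least $100k^2\log N$, because there the edge-connectivity equals the degree \citep{Mad71}.
When a PNE exists, it also gives convergence of best-response dynamics with inertia \citep[see][]{You04}, in which each player needs only her own payoffs and her neighbors' latest choices.

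\begin{remark}
The logarithmic order cannot be lowered for super-connectedness.
The proof of Theorem~\ref{th:two}(b) gives the bound $(1-2^{-d})^N$ on $d$-regular networks, and this vanishes if $\log_2N-d\to\infty$.
Moreover, edge-connectivity cannot be replaced by minimum degree.
On two large disjoint cliques, with probability bounded away from zero, one clique has no PNE and the other has at least two.
The game then has at least two traps.
\end{remark}

\begin{remark}
Equilibria also exist on networks that are far from being expanders.
Let $k=2$, let $\nb(D)=\bigcup_{i\in D}\nb(i)$, and let $\kappa'$ be the number of open clusters of site percolation on $G$ with parameter $1/2$.
Given that $y$ is a PNE, $y^D$ is a PNE with probability $2^{-|\nb(D)|}$ if $D\subseteq\nb(D)$, and zero otherwise.
Hence
\[
\E Z^2\le\sum_D2^{-|D\cup\nb(D)|}=\E2^{\kappa'},
\qquad\text{and so}\qquad \Prob(Z>0)\ge1/\E2^{\kappa'}.
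\]
Place the players on a ring and join those within distance $r$, where $200\log N\le r<N/2$.
Then $\kappa'\le g+1$, where $g$ counts the maximal runs of at least $r$ closed vertices, and $\E2^g\le\sum_{j\ge0}(N2^{-r})^j\to1$.
So a PNE exists with probability at least $1/2-o(1)$.
By Theorem~\ref{th:k}, all but a vanishing fraction of the games on this ring that have a PNE are super-connected.
\end{remark}

\section{Best-response dynamics on random networks}
\label{se:ER}

We now draw the network from $G(N,p)$, with $p=p(N)$, and then draw the payoffs.
An event holds \emph{with high probability} if its probability tends to one as $N\to\infty$.

\begin{theorem}[Erd\H{o}s--R\'enyi networks]\label{th:ER}
Let $k=2$ and fix $\eps\in(0,1]$.
\begin{enumerate}[\upshape(a)]
\item If $Np\ge(1+\eps)\log N$, then with high probability either BRD converges almost surely to a PNE from every start, or the game has no PNE and exactly one trap.
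\item If $Np\ge(2+\eps)\log N$, then \textup{(S)} holds with high probability, and
\[
\Prob(\text{the game is super-connected})\to1-\mathrm{e}^{-1}.
\]
\item If $Np\le(2-\eps)\log N$, then $\Prob(\text{the game is super-connected})\to0$.
\end{enumerate}
\end{theorem}

Part (a) says that, from mean degree $(1+\eps)\log N$ on, the only obstacle to convergence is the absence of equilibria.
Parts (b) and (c) give a phase transition at $2\log N$, which is the connectivity threshold of $G_{1/2}$.
Below it, an equilibrium typically has a neighboring profile from which no other equilibrium is accessible.

\section{Bond percolation}
\label{se:percolation}\label{se:perc}

Fix a profile $s$.
A \emph{deviation} is a pair $(i,a)$ with $a\in S_i\setminus\{s_i\}$.
There are $\Delta=\sum_i(k_i-1)\le Nk$ deviations.

\begin{definition}
Let $i$ and $j$ be neighbors.
There is a \emph{relay} at $s$ from the deviation $(i,a)$ to the deviation $(j,c)$ if
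\begin{equation}\label{eq:relay}
b_j(s^{i:a})=c\qquad\text{and}\qquad b_i(s^{j:c})=s_i.
\end{equation}
\end{definition}

A relay gives the best-response path
\[
s^{i:a}\ \to\ (s^{i:a})^{j:c}\ \to\ s^{j:c},
\]
in which $j$ deviates and then $i$ returns to $s_i$.
It is present with probability $1/(k_ik_j)$.
The entries in \eqref{eq:relay} belong to one endpoint of the edge $ij$, at a context that differs from $s$ exactly in the other endpoint.
Therefore \emph{relays on different edges are independent of each other and of $(b_i(s))_{i\in[N]}$}.

Start from the deviations $(j,b_j(s))$ of the unsatisfied players and follow relays in all possible ways.
Let $A_i(s)$ consist of $s_i$ and of all $a$ such that $(i,a)$ is obtained.
For every $a\in A_i(s)$, the profile $s^{i:a}$ is accessible from $s$ in at most $2Nk$ steps.
A profile is a PNE if and only if $|A_i(s)|=1$ for all $i$.
We call it \emph{full} if $A_i(s)=S_i$ for all $i$.
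Define
\begin{equation}\label{eq:W}
w(s)=\prod_{i}\frac1{|A_i(s)|},\qquad W=\sum_{s\text{ neither full nor a PNE}}w(s).
\end{equation}

For $k=2$, relays give a partial orientation of $G$.
Each edge points in either direction with probability $1/4$ and is unoriented with probability $1/2$.
The set $R(s)=\{i:|A_i(s)|=2\}$ consists of the vertices accessible in this orientation from the set $U(s)$ of unsatisfied players.
The next result is the coupling of \citet{ACSZ21}, carried out on $G$.

\begin{proposition}\label{pr:coupling}
Let $k=2$ and fix $s$.
There is a percolation $G_{1/4}$, independent of $U(s)$, such that $R(s)$ is the union of its clusters that meet $U(s)$.
Consequently, $\E W\le\Phi(G)$.
\end{proposition}

\begin{proof}
Mark the vertices of $U(s)$.
As long as possible, take the first unexamined edge $ij$ with $i$ marked and $j$ unmarked.
If there is a relay from $i$ to $j$, declare the edge open and mark $j$; otherwise declare it closed.
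At the end, open each unexamined edge independently with probability $1/4$.
No edge is examined twice, and each examined edge is open with probability $1/4$ given the past.
So the result is a percolation independent of $U(s)$.
The marked set is $R(s)$, each of its vertices is joined to $U(s)$ by open edges, and all edges leaving it are closed.
This proves the first claim.

If $[N]\setminus R(s)=B$, then $B$ is a union of clusters and misses $U(s)$.
These two events are independent, with probabilities $(3/4)^{e(B)}$ and $2^{-|B|}$, and in this case $w(s)=2^{|B|-N}$.
Summing over $s$ and over $B\ne\varnothing,[N]$ gives $\E W\le\Phi(G)$.
\end{proof}

With more strategies, a player can have some but not all of her deviations, and the cut bound has to account for such players.

\begin{proposition}\label{pr:k}
Let $L=\lambda/k^2\ge100\log N$.
Then $\E W=O(\mathrm{e}^{-L/5})$.
If $k=2$, then also $\Phi(G)=O(\mathrm{e}^{-L/5})$.
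The implied constants are absolute.
\end{proposition}

\begin{proof}
Fix $s$ and split the players into $F=\{i:A_i(s)=S_i\}$, $I=\{i:|A_i(s)|=1\}$ and the remaining set $P$.
Each $i\notin I$ has a strategy $a_i\in A_i(s)\setminus\{s_i\}$, and each $j\notin F$ has a strategy $c_j\notin A_j(s)$.
For players in $F$ or $I$ these can be chosen in advance.
So, given $(F,P,I)$, there are at most $k^{2|P|}$ choices to consider.

Fix the partition and such a choice.
Let $e^*$ count the edges that lie neither inside $F$ nor inside $I$.
Each of them can be written as $ij$ with $i\notin I$ and $j\notin F$, and carries no relay from $(i,a_i)$ to $(j,c_j)$.
In addition, the players in $I$ are satisfied.
With $q=1-k^{-2}$, these requirements hold with probability at most $q^{e^*}\prod_{i\in I}k_i^{-1}$, and $w(s)\le\prod_{i\in F}k_i^{-1}$.
Summing over the $\prod_ik_i$ profiles gives
\[
\E W\le\sum k^{3|P|}q^{e^*},
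\]
where the sum is over the partitions with $F\ne[N]$ and $I\ne[N]$.
We have $e^*\ge e(F)$ and $e^*\ge\lambda|P|/2$, hence $e^*\ge e(F)/2+\lambda|P|/4$.
It follows that
\begin{equation}\label{eq:EW}
\E W\le(2+\Sigma)\bigl(1+k^3q^{\lambda/4}\bigr)^N-2,
\qquad\text{where }\Sigma=\sum_{F\ne\varnothing,[N]}q^{e(F)/2}.
\end{equation}

By \citet{KS96}, for every integer $j\ge1$, a graph with $N$ vertices and edge-connectivity $\lambda>0$ has at most $N^{2j}$ cuts of size at most $j\lambda$.
So at most $2N^{2j+2}\le2N^{4j}$ sets $F$ satisfy $j\lambda\le e(F)<(j+1)\lambda$.
Since $q^\lambda\le\mathrm{e}^{-L}$ and $k\le N\le\mathrm{e}^{L/100}$, we get
\[
\Sigma\le2\sum_{j\ge1}\bigl(N^4\mathrm{e}^{-L/2}\bigr)^j=O(\mathrm{e}^{-L/5}),
\qquad Nk^3q^{\lambda/4}\le\mathrm{e}^{-L/5}.
\]
The first claim follows from \eqref{eq:EW}.
For $k=2$ we have $q=3/4$ and $\Phi(G)\le\Sigma$.
\end{proof}

We now pass from averages to all profiles.
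The following lemma is deterministic.

\begin{lemma}\label{le:iso}
Let $T\subseteq S$ be nonempty.
For each $s\in T$ and each $i$, let $A'_i(s)$ be any subset of $S_i$ containing $s_i$.
Put $w'(s)=\prod_i|A'_i(s)|^{-1}$, and let $m(s)$ be the number of pairs $(i,a)$ with $a\in A'_i(s)$ and $s^{i:a}\notin T$.
Then
\[
\frac1{|T|}\sum_{s\in T}m(s)\ge-\log\sum_{s\in T}w'(s).
\]
\end{lemma}

\begin{proof}
Let $T_i(s)=\{a:s^{i:a}\in T\}$ and let $\xi$ be uniform on $T$.
The chain rule for entropy gives
\[
\log|T|=\sum_iH(\xi_i\mid\xi_1,\dots,\xi_{i-1})\ge\sum_iH(\xi_i\mid\xi_{-i})=\E\sum_i\log|T_i(\xi)|.
\]
With $m_i=|A'_i\setminus T_i|$ we have $|A'_i|\le|T_i|+m_i\le|T_i|\mathrm{e}^{m_i}$.
Hence $\E m(\xi)\ge-\E\log(|T|\,w'(\xi))$, and Jensen's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{pr:growth}
Outside an event of probability at most
\begin{equation}\label{eq:fail}
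16\,\E W+\frac{8\Delta}{|S|}+\sum_id_i2^{1-d_i},
\end{equation}
from every profile that is not a PNE more than $\frac34|S|$ profiles are accessible in at most $32N^3k^3$ steps.
\end{proposition}

\begin{proof}
We exclude two events.
The first is $2W+Z\Delta/|S|>1/8$.
By Markov's inequality, its probability is at most the sum of the first two terms in \eqref{eq:fail}.

The second is that two PNE differ in exactly two coordinates $i,j$.
These players must be neighbors, for otherwise $i$ would have two best responses to the same context.
For an edge $ij$, the expected number of such pairs is at most
\[
(k_i-1)(k_j-1)\prod_{l\in\nb(i)\cup\nb(j)}k_l^{-1}\le2^{1-d_i},
\]
because $\nb(i)\cup\nb(j)$ contains $i$, $j$ and at least $d_i-1$ other players.
Summing over edges gives the last term in \eqref{eq:fail}.

Suppose that neither event occurs.
Two PNE never differ in exactly one coordinate, so a profile $s$ that is not a PNE is at Hamming distance one from at most one PNE.
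Obtain $A'_i(s)$ from $A_i(s)$ by deleting any $a$ for which $s^{i:a}$ is a PNE.
Then $w'(s)\le2w(s)$, and $w'(s)=w(s)$ except at no more than $Z\Delta$ profiles.
Full profiles have $w(s)=1/|S|$.
So every nonempty set $T$ that contains no PNE and has $|T|\le\frac34|S|$ satisfies
\[
\sum_{s\in T}w'(s)\le\frac{|T|}{|S|}+\frac{Z\Delta}{|S|}+2W\le\frac78.
\]
By Lemma~\ref{le:iso}, $\sum_{s\in T}m(s)\ge|T|/8$.
A profile outside $T$ is counted at most $Nk$ times in this sum.
Therefore the set
\[
T^+=\{s^{i:a}:s\in T,\ i\in[N],\ a\in A'_i(s)\}
\]
has at least $(1+1/(8Nk))|T|$ elements.
It contains no PNE, and each of its elements is accessible from $T$ in at most $2Nk$ steps.

Start from a single profile and iterate.
Since $|S|\le k^N$, the size exceeds $\frac34|S|$ after at most $16N^2k\log k$ iterations.
\end{proof}

\section{Proofs}
\label{se:proofs}

\subsection*{Proofs of Section~\ref{se:general}}

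For $k=2$, the \emph{reversed game} has best responses $1-b_i$.
It has the same law as the original game, all edges of its best-response graph are reversed, and its PNE are the original sources.

\begin{proof}[Proof of Theorem~\ref{th:two}]
(a) The singletons in \eqref{eq:Phi} give $\Phi(G)\ge\sum_i(3/4)^{d_i}\ge N2^{-N}$.
Also $d2^{-d}\le(3/4)^d$ for every integer $d\ge0$.
By Proposition~\ref{pr:coupling}, the quantity \eqref{eq:fail} is then at most $26\,\Phi(G)$.
Apply Proposition~\ref{pr:growth} to the game and to the reversed game.
With probability at least $1-52\,\Phi(G)$, every non-PNE reaches more than three quarters of the profiles within $256N^3$ steps, and every non-source is reached from more than three quarters of them within $256N^3$ steps.
Any two such sets intersect.

(b) Call a player $i$ \emph{silent} at a PNE $y$ if all her neighbors are satisfied at $y^i$.
In that case $y^i$ is not a PNE, and only $y^i$ and $y$ are accessible from it.
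At least $2^{N-1}\ge4$ profiles are not sources, so (S) fails.
A super-connected game therefore has a PNE with no silent player.

Given that $y$ is a PNE, the players are silent independently, with probabilities $2^{-d_i}$.
So the expected number of PNE with no silent player is $\prod_i(1-2^{-d_i})$.
Vertex $i$ is not isolated in $G_{1/2}$ with probability $1-2^{-d_i}$, and these are increasing events.
By the inequality of \citet{Har60}, the product is at most the probability that they all occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k}]
The statement about (S) follows from Theorem~\ref{th:two}(a) and Proposition~\ref{pr:k}.
We prove the statement about (C).

Put $L=\lambda/k^2$.
The last two terms of \eqref{eq:fail} are $O(N^22^{-\lambda})$, so by Proposition~\ref{pr:k} the whole quantity is $O(\mathrm{e}^{-L/5})$.
Outside an event of this probability, every non-PNE reaches more than $\frac34|S|$ profiles within $32N^3k^3$ steps.
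In particular, there is at most one trap.
It remains to show that each PNE is reached from more than half of the profiles within $3N$ steps.

Fix $y$ and condition on its being a PNE.
This sets $b_i(y)=y_i$ for each $i$ and leaves all other entries \emph{free}, that is, independent and uniform.
Fix $z\ne y$ and let $D=\{i:z_i\ne y_i\}$.
Choose $j\in D$ whose removal does not disconnect its component of $G[D]$, for instance a leaf of a spanning tree, and put $z'=z^{j:y_j}$.
We claim that
\begin{equation}\label{eq:step}
\Prob(z'\text{ is not accessible from }z\text{ in at most $3$ steps}\mid y\text{ is a PNE})\le\Bigl(1-\frac1{2k^2}\Bigr)^{\lambda-1}.
\end{equation}

If $j$ has no neighbor in $D$, then $b_j(z)=y_j$ and one step suffices.
Otherwise, for $i\in\nb(j)$, let $E_i$ be the event that
\[
a:=b_i(z)\ne z_i,\qquad b_j(z^{i:a})=y_j,\qquad b_i(z')=z_i.
\]
On $E_i$, moves of $i$, $j$ and $i$ lead from $z$ to $z'$.
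The events $E_i$ depend on disjoint sets of entries, so they are independent.
The entry $b_i(z)$ is free, because $z_j\ne y_j$, and it is distinct from the entry $b_i(z')$.
The entry $b_j(z^{i:a})$ is free or equal to $y_j$.
The entry $b_i(z')$ is free or equal to $z_i$, unless $i$ belongs to $D$ and has no neighbor in $D\setminus\{j\}$.
By the choice of $j$, at most one neighbor $i$ is of this last kind.
For all the others $\Prob(E_i\mid y\text{ is a PNE})\ge1/(2k^2)$, which proves \eqref{eq:step}.

Repeating the step leads from $z$ to $y$ through at most $N$ profiles that depend only on $G$, $y$ and $z$.
So, conditionally, $y$ fails to be accessible from $z$ within $3N$ steps with probability at most $N(1-1/(2k^2))^{\lambda-1}=O(\mathrm{e}^{-L/5})$.
By Markov's inequality, the conditional probability that this happens for at least half of the profiles $z$ is at most twice as large.
Finally, sum over $y$ and use $\sum_y\Prob(y\text{ is a PNE})=1$.
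\end{proof}

\subsection*{Proofs of Section~\ref{se:ER}}

Put $d=Np$ and $M=N^{0.98}$.
In the next two lemmas we assume
\[
(1+\eps)\log N\le d\le10\log N,
\]
and that $N$ is large.
With high probability the network has the following properties.
\begin{enumerate}
\item[(G1)] Every set of $t$ vertices, $1\le t\le M$, spans fewer than $2t$ edges.
\item[(G2)] No set of at most $7$ vertices spans more edges than it has vertices.
\end{enumerate}
Indeed, the expected numbers of violating sets are at most $\sum_{1\le t\le M}(\mathrm{e}^3td^2/(16N))^t$ and $O(d^8/N)$, respectively.
Under (G1), every set of at most $M$ vertices induces a $3$-degenerate, hence $4$-colorable, graph.

Given $G$, the law of the best-response graph is invariant under translations of $\{0,1\}^N$.
So an estimate at a fixed profile can be made at $\mathbf0$.
We identify a profile with the set of players who play $1$.
We generate the entries by independent fair bits $b_i(D)$, $D\subseteq[N]\setminus\{i\}$, independent of $G$: the bit $b_i(D)$ is the best response of $i$ when $D$ is the set of her neighbors who play $1$.
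We also use the Chernoff bound for a binomial variable $Y$ with mean $\mu$,
\begin{equation}\label{eq:chernoff}
\Prob(Y\le x)\le\mathrm{e}^{-\mu}(\mathrm{e}\mu/x)^x,\qquad0<x\le\mu.
\end{equation}

Call a profile \emph{active} if at least $2^{M/8}$ profiles are accessible from it.
Any independent set of unsatisfied players can be flipped, one player at a time.
Hence, under (G1), a profile with at least $M/2$ unsatisfied players is active, and so is every profile from which it is accessible.

\begin{lemma}\label{le:active}
With high probability, every trap contains an active profile.
If $d\ge(2+\eps)\log N$, then with high probability every profile that is not a PNE is active.
\end{lemma}

\begin{proof}
Take $\gamma=2$ for the first claim and $\gamma=1$ for the second, so that $d\ge(2/\gamma+\eps)\log N$.
A \emph{seed} at $s$ is a nonempty set $J\supseteq U(s)$ with subsets $D_1,\dots,D_8\subseteq J$, not necessarily distinct, such that each $s^{D_l}$ is accessible from $s$ and
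\[
a:=|D_1\cup\dots\cup D_8|\ge\max\{|J|/2,\ \gamma\,c(J)\}.
\]
Here $c(J)$ is the number of components of $G[J]$.
The \emph{size} of the seed is $|J|$.

\smallskip
\emph{Step 1.}
We show that, with high probability, every seed of size $t\le M$ has an index $l$ such that at least $t$ players outside $J$ are unsatisfied at $s^{D_l}$.

Fix $s=\mathbf0$, $J$ and the sets $D_l$, with $a\ge t/2$.
Call a player $i\notin J$ \emph{disturbed} if she has a neighbor in some $D_l$ and, for the least such $l$, she is unsatisfied at $s^{D_l}$.
The number of disturbed players is binomial with mean
\[
\mu=(N-t)\frac{1-(1-p)^a}2=(1-o(1))\frac{ad}2,
\]
uniformly in $t\le M$.
It is independent of $G[J]$ and of the bits $b_i(\varnothing)$.
For a seed that violates the claim it is less than $8t$, and by \eqref{eq:chernoff} this has probability at most $\mathrm{e}^{-\mu}d^{8t}$.
The event $U(s)\subseteq J$ has probability $2^{t-N}$ and is independent of $G$.
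Counting rooted spanning forests with $r$ roots, we find
\[
\binom Nt\Prob\bigl(c(J)\le a/\gamma\bigr)\le\Bigl(\frac{\mathrm{e}N}t\Bigr)^t\sum_{r\le a/\gamma}\binom tr(tp)^{t-r}\le(2\mathrm{e}d)^tN^{a/\gamma}.
\]
There are $2^N$ choices of $s$ and at most $2^{8t}$ choices of the sets $D_l$.
Moreover $N^{a/\gamma}\mathrm{e}^{-\mu}\le N^{-\eps a/4}\le N^{-\eps t/8}$.
So the expected number of violating seeds is at most
\[
\sum_{t\ge1}\bigl(2^{10}\mathrm{e}\,d^{9}N^{-\eps/8}\bigr)^t=o(1).
\]

\smallskip
\emph{Step 2.}
Assume (G1) and the conclusion of Step 1.
We show that a profile $s$ with a seed of size $t\le M$ is active.

Choose $l$ and a set $Q$ of $t$ players outside $J$ who are unsatisfied at $s^{D_l}$.
If $t\ge M/2$, we are done.
Otherwise split $Q$ into independent sets $Q_1,\dots,Q_4$.
The profiles $s^{D_l\cup Q_h}$ are accessible from $s$.
Each player in $Q$ is satisfied at $s$, so she has a neighbor in $D_l$.
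Hence $\gamma\,c(J\cup Q)\le\gamma\,c(J)\le t$.
Thus $J\cup Q$, with the sets $D_l\cup Q_h$, is a seed at $s$ of size $2t\le M$, and we repeat the argument.

\smallskip
\emph{Step 3.}
It remains to find a seed at a suitable profile $s$, and we may assume $|U(s)|<M/2$.
If $\gamma=1$ and $s$ is not a PNE, take $J=U(s)$ and let the sets $D_l$ be its color classes.

If $\gamma=2$, choose $s$ in the given trap so that $U=U(s)$ has minimum size.
Let $u$ be isolated in $G[U]$.
The profile $s^u$ is in the trap and $u$ is satisfied there.
By minimality, some neighbor $\pi(u)\notin U$ of $u$ is unsatisfied at $s^u$.
Let $J$ consist of $U$ and all the players $\pi(u)$.
Then $|J|\le M$ and $G[J]$ has no isolated vertex, so $2c(J)\le|J|$.

Pair each $v\in J\setminus U$ with one $u$ such that $\pi(u)=v$.
These pairs and the remaining singletons partition $J$ into blocks.
By (G1), any $r$ blocks span fewer than $4r$ edges.
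So the blocks can be colored with $8$ colors in such a way that no edge joins two blocks of the same color.
Let $D_l$ be the union of the blocks of color $l$.
Each block can be flipped starting from $s$, with $u$ moving before $\pi(u)$ in a pair, and blocks of the same color do not affect each other's contexts.
Hence $s^{D_l}$ is accessible from $s$, and we have a seed with $a=|J|$.
\end{proof}

\begin{lemma}\label{le:large}
With high probability, more than $\frac34\,2^N$ profiles are accessible from every active profile.
\end{lemma}

\begin{proof}
Let $B(s)$ be the set of players $i$ such that $s^i$ is not accessible from $s$.
The players in $B(s)$ are satisfied, and no relay enters $B(s)$ from outside.
As in Proposition~\ref{pr:coupling},
\begin{equation}\label{eq:B}
\Prob(B(s)=B\mid G)\le2^{-|B|}(3/4)^{e(B)}.
\end{equation}
Define
\[
X=\{s:|B(s)|>N-N^{0.9}\},\qquad W^*=\sum_{s\notin X,\ B(s)\ne\varnothing}2^{|B(s)|-N}.
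\]
By \eqref{eq:B}, $\E|X|\le\sum_{r<N^{0.9}}\binom Nr2^r$, so $|X|\le2^{N^{0.95}}$ with high probability.
We show below that $W^*\le1/8$ with high probability.

These two bounds imply the lemma.
Let $T$ be the set of profiles accessible from an active profile.
In Lemma~\ref{le:iso}, take $A'_i(s)=\{s_i\}$ if $s\notin X$ and $i\in B(s)$, and $A'_i(s)=\{0,1\}$ otherwise.
Then $m(s)=0$ outside $X$, and $m(s)\le N$ on $X$.
Since $|T|\ge2^{M/8}$, we obtain
\[
|T|2^{-N}+W^*\ge\exp(-N|X|/|T|)=1-o(1),
\]
as required.

We now bound $W^*$.
By \eqref{eq:B}, the profiles with $N^{0.9}\le|B(s)|\le N-N^{0.9}$ contribute to $\E W^*$ at most
\[
2\sum_{N^{0.9}\le t\le N/2}\binom Nt(1-p/4)^{t(N-t)}\le2\sum_{t\ge1}\bigl(\mathrm{e}N^{0.1}\mathrm{e}^{-d/8}\bigr)^t=o(1).
\]
For the remaining profiles it suffices to prove that, for some $c=c(\eps)>0$ and every $B$ of size $1\le t<N^{0.9}$,
\begin{equation}\label{eq:smallB}
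\Prob\bigl(B\subseteq B(\mathbf0)\text{ and (G2) holds}\bigr)\le2^tN^{-(1+\eps/3)t}+2\mathrm{e}^{-cN}.
\end{equation}
Indeed, the right-hand side, multiplied by $\binom Nt2^t$ and summed over these $t$, is $o(1)$.

Put $\delta=\eps/8$ and split $[N]\setminus B$ into $V_1$ and $V_2$, with $|V_2|=\lceil\delta N\rceil$.
For $a\in\{0,1\}$, let $H_a$ be the set of $v\in V_2$ that have no neighbor in $B$ and satisfy $b_v(\varnothing)=a$.
Each $v\in V_2$ belongs to $H_a$ independently, with probability $1/2-o(1)$.
So, except with probability $2\mathrm{e}^{-cN}$, both sets have at least $\delta N/4$ elements.
Condition on such $H_0$ and $H_1$.

Call $u\in V_1$ a \emph{switch} for $j\in B$ if $j$ is her only neighbor in $B$ and she has neighbors $v\in H_1$ and $v'\in H_0$ with
\[
b_u(\{v\})=1,\quad b_v(\{u\})=0,\quad b_{v'}(\{u\})=1,\quad b_u(\{j,v'\})=0.
\]
The first such $v$ and $v'$ are her \emph{helpers}.
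They give the best-response paths
\begin{equation}\label{eq:switch}
\varnothing\to\{v\}\to\{u,v\}\to\{u\},\qquad
\{j,u\}\to\{j,u,v'\}\to\{j,v'\}\to\{j\}.
\end{equation}
For different $u$, the definition involves disjoint sets of edges and bits, and it never involves the bits of players in $B$.
Each $u$ is a switch for at most one player, and is a switch for a given $j$ with probability
\[
p(1-p)^{t-1}\prod_{a=0}^1\bigl(1-(1-p/4)^{|H_a|}\bigr)=(1-o(1))p.
\]

Let $r=\lceil\log_2(8\log N)\rceil$, and call $j\in B$ \emph{poor} if she has at most $r$ switches.
The total number of switches of $l\ge1$ given players is binomial, with mean between $(1-2\delta)ld$ and $ld$.
We have $(1-2\delta)(1+\eps)\ge1+\eps/2$ and $d^r=N^{o(1)}$.
By \eqref{eq:chernoff}, these $l$ players are all poor with probability at most
\begin{equation}\label{eq:poor}
\mathrm{e}^{-(1-2\delta)ld}\,d^{rl}\le N^{-(1+\eps/3)l}.
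\end{equation}

Now condition on $G$, assumed to satisfy (G2), and on all bits of the players outside $B$.
Let $j\in B$ not be poor.
Two of her switches \emph{conflict} if they are neighbors, or if a helper of one is a neighbor of the other.
A conflict creates a cycle of length at most $4$ through $j$, and by (G2) there is at most one such cycle.
So $j$ has a set $Q$ of $r$ switches without conflicts.

The paths \eqref{eq:switch} of a member of $Q$ remain valid when other members of $Q$ play $1$.
Hence, for every $D\subseteq Q$, the profile $D$ is accessible from $\varnothing$, and $\{j\}$ is accessible from $D\cup\{j\}$.
It follows that $j\in B(\mathbf0)$ forces $b_j(D)=0$ for all $D\subseteq Q$.
This has probability $2^{-2^r}\le N^{-5}$, independently for different $j$.
Combining this with \eqref{eq:poor}, and summing over the $2^t$ possible sets of poor players, gives \eqref{eq:smallB}.
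\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ER}]
If $d\ge10\log N$, then
\[
\E\Phi(G)=\sum_{t=1}^{N-1}\binom Nt(1-p/4)^{t(N-t)}\le2\sum_{t\ge1}\bigl(N\mathrm{e}^{-d/8}\bigr)^t=o(1),
\]
and (S) holds with high probability by Theorem~\ref{th:two}(a).
So, passing to subsequences, we may assume $d\le10\log N$ when proving (a) and the first claim of (b).
We apply Lemmas~\ref{le:active} and~\ref{le:large} to the game and to the reversed game.

(a) Every trap contains more than three quarters of the profiles, so there is at most one.
In the reversed game, all players are unsatisfied at a PNE $y$ of the original game, so $y$ is active there.
Thus, in the original game, $y$ is accessible from more than three quarters of the profiles.
If there were a trap, one of these profiles would lie in it, which is impossible.
So a PNE and a trap do not coexist, and a game without a PNE has at least one trap.

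(b) Every non-PNE reaches more than three quarters of the profiles, and every non-source is reached from more than three quarters of them.
This gives (S).
By \citet{DDM11}, for $Np\ge(2+\eps)\log N$ the number of PNE converges in distribution to a Poisson variable with mean one, so $\Prob(Z>0)\to1-\mathrm{e}^{-1}$.

(c) The graph $G_{1/2}$ has the law of $G(N,p/2)$.
Since $Np/2\le(1-\eps/2)\log N$, it has an isolated vertex with high probability \citep{Bol01}.
Apply Theorem~\ref{th:two}(b).
\end{proof}

\section{Conclusions and open problems}
\label{se:concl}

The convergence of BRD in typical games does not require everybody to interact with everybody.
Logarithmic edge-connectivity is enough, and the relevant feature of the network is how well it stays connected under percolation.

Several questions remain.
Theorem~\ref{th:two} has parameter $1/4$ in one direction and $1/2$ in the other, and Theorem~\ref{th:ER} shows that $1/2$ is the right value on $G(N,p)$.
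Is it the right value on all regular networks without small cuts?
We have not shown that the constant $1$ in Theorem~\ref{th:ER}(a) is optimal.
The factor $k^2$ in Theorem~\ref{th:k} may be unnecessary, since the complete network needs no restriction on $k$ \citep{JSST26}.
Finally, we prove that short paths to the equilibria exist, but we do not estimate how long BRD takes to follow one.

\section{List of symbols}

\begin{longtable}{p{.13\textwidth}p{.80\textwidth}}
$A_i(s)$ & $s_i$ and the strategies of $i$ obtained through relays at $s$\\
$b_i(s)$ & best response of player $i$ at $s$\\
$B(s)$ & players $i$ such that $s^i$ is not accessible from $s$\\
$d_i$, $d$ & degree of player $i$; $Np$ in the proofs of Section~\ref{se:ER}\\
$e(B)$ & number of edges leaving $B$\\
$G$, $G_\beta$ & the network; bond percolation on it with parameter $\beta$\\
$k_i$, $k$ & number of strategies of player $i$; an upper bound for all $k_i$\\
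$M$ & $N^{0.98}$\\
$\nb(i)$ & neighborhood of player $i$\\
$R(s)$ & players with $|A_i(s)|=2$, when $k=2$\\
$S$ & set of profiles\\
$U(s)$ & unsatisfied players at $s$\\
$w(s)$, $W$ & weights defined in \eqref{eq:W}\\
$Z$ & number of PNE\\
$\Delta$ & number of deviations from a profile\\
$\kappa$ & number of clusters of $G_{1/4}$\\
$\lambda$ & edge-connectivity of $G$\\
$\Phi(G)$ & $\E[2^\kappa]-2$, see \eqref{eq:Phi}\\
\end{longtable}

\end{document}
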